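\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[font={small}]{caption}
\begin{document}
\parindent 0mm
\setlength{\parskip}{\baselineskip}

\begin{center}
{\large {\bf Up- and down-quark masses from connected pseudoscalar correlators}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{Abstract}
\end{center}

A low-energy theorem is derived which gives $m_u/m_d$ in terms of the poles of the connected $\bar u u$ and $\bar d d$ pseudoscalar correlators. It has no free parameter at one loop. Its relative error is ${\cal O}(m_{ud}\,m_s)$, compared with ${\cal O}(m_s^2)$ for the usual kaon mass relation. The theorem turns two published lattice results into quark-mass ratios without renormalization constants. Combined with other continuum-extrapolated results, these give $m_u/m_d=0.460\pm0.007$, with an error about 30\% smaller than that of the best lattice determination. The average mass $\bar m_{ud}$ is taken from the literature and is not improved. The individual masses are $\bar m_u(2\,\mbox{GeV})=(2.14\pm0.03)$ MeV and $\bar m_d(2\,\mbox{GeV})=(4.66\pm0.04)$ MeV.

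\section{Introduction}

The light-quark masses are fixed by their average, $m_{ud}=(m_u+m_d)/2$, and by their ratio. Both are encoded in the correlators of axial-current divergences,
\begin{equation}
\psi_5^{xy}(q^2)=i\int d^4z\,e^{iqz}\,\langle0|T\,j_5(z)\,j_5^\dagger(0)|0\rangle\,,\qquad
j_5=(m_x+m_y)\,\bar y\,i\gamma_5\,x\,. \label{psi}
\end{equation}
Dominguez, Mes and Schilcher \cite{DMS} obtained $m_{ud}$ from a finite energy sum rule for $\psi_5^{ud}$. With the external input $m_u/m_d=0.48\pm0.08$ they found $\bar m_u=(2.6\pm0.4)$ MeV and $\bar m_d=(5.3\pm0.4)$ MeV at 2 GeV.

Lattice QCD gives $m_{ud}$ to better than 1\% \cite{TUM,FLAG}, so the ratio is now the limiting quantity. Its most precise lattice values known to us are $0.4556^{+0.0127}_{-0.0088}$ \cite{FM} and $0.4529^{+0.0157}_{-0.0082}$ \cite{MILC}, which share data. Other groups find $0.485(20)$ \cite{BMW16} and $0.513(30)$ \cite{RM}. Next-to-leading-order meson mass formulae give $0.455(8)$ \cite{Osipov}. These formulae have an ${\cal O}(m_s^2)$ remainder, whose natural size alone is $\pm0.013$ on the ratio.

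The BMW Collaboration \cite{BMW13,BMW16} introduced another measure of isospin breaking. Let $M_{xy}$ be the lowest pole of the quark-connected part of Eq.~(\ref{psi}), and define
\begin{equation}
\Delta M^2=M_{dd}^2-M_{uu}^2\,,\qquad \delta=\frac{m_d-m_u}{m_d+m_u}\,.
\end{equation}
In \cite{BMW16} the leading-order relation $\Delta M^2=2B(m_d-m_u)$ was used. This omits the chiral correction, and it needs lattice values of $B$ and $m_{ud}$, each uncertain by about 2\%. A later value of $\Delta M^2$, with dynamical QED, was computed for the muon anomaly \cite{BMW20}. It does not enter the quark-mass averages.

The present determination goes beyond this work in three respects: (i) $\delta$ is related to $\Delta M^2$ at one loop, with all low-energy constants eliminated; (ii) a chiral logarithm absent from the extrapolation of \cite{BMW16} is taken into account; and (iii) the strong and electromagnetic parts of the kaon splitting are averaged separately. The one-loop mass formulae are those of \cite{SS,BD}. The device of eliminating $2L_8-L_5$ between two mass ratios is due to Gasser and Leutwyler \cite{GL}, and is applied here to a different pair of ratios.

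No new simulation is involved. As usual in this field, truncation errors are estimates and not rigorous bounds. The dependence of the result on each assumption is given in Section 4.

\section{Connected pseudoscalar correlators in QCD}

At first order in $\delta$ the sea quarks may be taken degenerate, because the dependence on their masses is symmetric under $u\leftrightarrow d$. Hence
\begin{equation}
\Delta M^2=(m_d-m_u)\,\frac{dM_{xx}^2}{dm_x}\bigg|_{m_x=m_{ud}}
=2\,\delta\,M_\pi^2\,(1+\lambda)\,, \label{first}
\end{equation}
where $M_\pi$ is the isospin-symmetric pion mass and
\begin{equation}
\lambda\equiv\frac{d\ln(M_{xx}^2/m_x)}{d\ln m_x}\bigg|_{m_x=m_{ud}}
\end{equation}
is taken at fixed sea-quark masses. The problem is to compute $\lambda$.

Write $\chi_x=2Bm_x$, $\chi_l=2Bm_{ud}$, $\chi_{xy}=(\chi_x+\chi_y)/2$ and $\chi_\eta=(\chi_l+2\chi_s)/3$. Let $\Lambda=4\pi F$, $L=2L_8^r-L_5^r$ and $\ell(\chi)=\chi\ln(\chi/\mu^2)$. The one-loop mass in partially quenched chiral perturbation theory \cite{SS} can be written as
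\begin{equation}
\frac{M_{xy}^2}{\chi_{xy}}=1+\frac{g[\chi_x,\chi_y,\chi_\eta]}{3\Lambda^2}
+\frac{8L}{F^2}\,\chi_{xy}+\frac{8(2L_6^r-L_4^r)}{F^2}\,(2\chi_l+\chi_s)\,, \label{PQ}
\end{equation}
where
\begin{equation}
g(\chi)=(\chi-\chi_l)(\chi-\chi_s)\,\ell(\chi)\,.
\end{equation}
Square brackets denote divided differences,
\begin{equation}
g[a_1,\dots,a_n]=\sum_i\frac{g(a_i)}{\prod_{j\neq i}(a_i-a_j)}\,,
\end{equation}
extended by continuity to coincident arguments. Two properties will be used. Differentiating with respect to an argument repeats that argument. A factor $(\chi-a)$ in the function cancels one argument equal to $a$.

Set $d=\chi_\eta-\chi_l$, so that $\chi_s-\chi_l=3d/2$ and $\chi_s-\chi_\eta=d/2$. Abbreviate $\ell_i=\ell(\chi_i)$ and $T=(\ell_\eta-\ell_l)/d$. The loop functions of the pion and the kaon are
\begin{equation}
g[\chi_l,\chi_l,\chi_\eta]=\tfrac32\,\ell_l-\tfrac12\,\ell_\eta\,,\qquad
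g[\chi_l,\chi_s,\chi_\eta]=\ell_\eta\,,
\end{equation}
in agreement with \cite{GL}. With $S=m_s/m_{ud}$, the ratio of the two masses gives
\begin{equation}
\Delta_M\equiv\frac{2M_K^2}{(S+1)\,M_\pi^2}-1=d\,\Big(\frac{T}{2\Lambda^2}+\frac{6L}{F^2}\Big)\,. \label{DM}
\end{equation}

For the valence derivative, let $h(\chi)=(\chi-\chi_s)\,\ell(\chi)$. Then $h(\chi_\eta)=-d\,\ell_\eta/2$, $h(\chi_l)=-3d\,\ell_l/2$ and $h'(\chi_l)=\ell_l-3d\,\ell_l'/2$. It follows that
\begin{equation}
\frac{d\,g[\chi_x,\chi_x,\chi_\eta]}{d\chi_x}\bigg|_{\chi_l}
=2\,h[\chi_l,\chi_l,\chi_\eta]
=2\,\frac{h(\chi_\eta)-h(\chi_l)-d\,h'(\chi_l)}{d^2}=3\,\ell_l'-T\,.
\end{equation}
The last term of Eq.~(\ref{PQ}) does not depend on the valence masses, so
\begin{equation}
\lambda=\chi_l\,\Big(\frac{\ell_l'-T/3}{\Lambda^2}+\frac{8L}{F^2}\Big)
=\chi_l\,\Big(\frac{\ell_l'-T}{\Lambda^2}+\frac{4\Delta_M}{3d}\Big)\,,
\end{equation}
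where Eq.~(\ref{DM}) was used to eliminate $L$. The scale $\mu$ cancels, since $\ell_l'-T=1-(\chi_\eta/d)\ln(\chi_\eta/\chi_l)$. Inside the correction one may use physical masses, with $M_\eta^2\equiv(4M_K^2-M_\pi^2)/3$ and $\xi\equiv M_\pi^2/\Lambda^2$. The low-energy theorem is therefore
\begin{gather}
\frac{m_d-m_u}{m_d+m_u}=\frac{M_{dd}^2-M_{uu}^2}{2M_\pi^2\,(1+\lambda)}\,, \label{LET}\\[.3cm]
\lambda=\xi\,\Big[1-\frac{M_\eta^2}{M_\eta^2-M_\pi^2}\,\ln\frac{M_\eta^2}{M_\pi^2}\Big]
+\frac{M_\pi^2}{M_K^2-M_\pi^2}\,\Delta_M\,. \label{lambda}
\end{gather}

To find the size of the remainder, expand in $m_{ud}$ alone at fixed $m_s$. With two sea flavours, the loop term of Eq.~(\ref{PQ}) for $x=y$ becomes \cite{SS,RBC08}
\begin{equation}
\frac{1}{2\Lambda^2}\,\frac{d}{d\chi_x}\big[(\chi_x-\chi_l)\,\ell(\chi_x)\big]\,. \label{SU2loop}
\end{equation}
One more derivative gives
\begin{equation}
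\lambda=\xi\,(1-\bar\ell_v)+{\cal O}(\xi^2\ln^2\xi)\,,\qquad
\bar\ell_v=\ln\frac{\mu^2}{M_\pi^2}-128\pi^2L^{(2)}(\mu)\,, \label{SU2}
\end{equation}
where $L^{(2)}$ is the two-flavour counterpart of $L$. Equation (\ref{SU2}) holds to all orders in $m_s$. Higher orders in $m_s$ can thus only shift $\bar\ell_v$, and they always come multiplied by $\xi$. Up to logarithms, the remainder of Eq.~(\ref{lambda}) is of order $M_\pi^2M_K^2/\Lambda^4$. This is 13 times smaller than the remainder $M_K^4/\Lambda^4$ of the kaon relation of \cite{GL}.

Equation (\ref{SU2loop}) also gives the term neglected in Eq.~(\ref{first}) for a degenerate sea. Its relative size is $5\xi\delta^2/12<10^{-3}$.

We use $M_\pi=135.0(2)$ MeV, $M_K=494.6$ MeV, $F=92.2$ MeV, and $S=27.227(81)$ \cite{FLAG}. The error on $M_\pi$ allows for the definition of the isospin limit. Then $\xi=0.01358$ and $\Delta_M=-0.0489$, and
\begin{equation}
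\lambda=-0.0277-0.0039=-0.0316\pm0.007\,,\qquad
2M_\pi^2(1+\lambda)=35\,298\ \mbox{MeV}^2\,. \label{lamnum}
\end{equation}
The error takes both omitted terms at twice their natural size. These are $2\xi M_K^2/\Lambda^2=0.005$ and $2(\xi\bar\ell_v)^2=0.004$, added in quadrature and rounded up.

There is an independent test. Equation (\ref{lamnum}) corresponds to $\bar\ell_v=3.33$. The two-flavour lattice fit of \cite{RBC08}, $L^{(2)}(1\,\mbox{GeV})=4.64(43)\times10^{-4}$, gives $\bar\ell_v=3.42$, and hence $\lambda=-0.033$.

\section{Kaon mass splitting and electromagnetic corrections}

We separate QCD from QED as in \cite{BMW16,MILC}: the masses of pure QCD are those which reproduce the physical $M_{uu}$ and $M_{dd}$. Equation (\ref{LET}) then holds as it stands. The conversion to the $\overline{\rm MS}$ scheme is made at the end of this section. Write
\begin{equation}
\delta=C\,\Delta_{\rm QCD}\,,\qquad
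\Delta_{\rm QCD}=(M_{K^0}^2-M_{K^+}^2)_{\rm QCD}=\Delta_{\rm exp}+\Delta_\gamma\,. \label{factor}
\end{equation}
Here $\Delta_{\rm exp}=3900(20)$ MeV$^2$ is the measured splitting \cite{PDG}, and $\Delta_\gamma$ is the electromagnetic part of $M_{K^+}^2-M_{K^0}^2$. The slope $C$ is a property of isospin-symmetric QCD. In terms of $D_K\equiv\Delta_{\rm QCD}/\Delta M^2$, the theorem gives
\begin{equation}
C=\big[\,2M_\pi^2\,(1+\lambda)\,D_K\big]^{-1}\,. \label{CDK}
\end{equation}

The value $D_K=0.484(5)(4)$ was obtained in \cite{BMW16} from fits of $D_K$, or of its inverse, linear in $M_\pi^2$. The fitted pion masses run from 120 MeV to either 350 or 400 MeV. However, $D_K$ contains a chiral logarithm. Differentiating Eq.~(\ref{PQ}) for the kaon, and using $g[\chi_l,\chi_l,\chi_s,\chi_\eta]=T$ and Eq.~(\ref{DM}), one recovers the kaon slope of \cite{GL},
\begin{equation}
\frac{\partial M_{xs}^2}{\partial m_x}\bigg|_{m_{ud}}
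=\frac{M_K^2}{m_s+m_{ud}}\,\Big(1+\frac{M_K^2}{M_K^2-M_\pi^2}\,\Delta_M\Big)\,.
\end{equation}
Dividing by $dM_{xx}^2/dm_x$ gives, at one loop,
\begin{equation}
2D_K=1+\frac{2M_K^2-M_\pi^2}{M_K^2-M_\pi^2}\,\Delta_M-\lambda\,.
\end{equation}
For small $M_\pi$, $\Delta_M$ contains $-\frac12\xi\ln M_\pi^2$ and $\lambda$ contains $+\xi\ln M_\pi^2$. The leading non-analytic term is therefore
\begin{equation}
D_K\propto1-2\,\xi\ln M_\pi^2+\dots\,. \label{DKlog}
\end{equation}
This is concave in $M_\pi^2$, so a straight line through the data lies too high near the light end of the range.

To estimate the excess, let $t$ be the simulated pion mass in units of the physical one, and let $w=t^2\ln t^2$. A least-squares line in $t^2$ reproduces all linear terms exactly. At $t=1$ it returns $(1+b)\,D_K$, where
\begin{equation}
b=-2\xi\,\Big[\langle w\rangle-(\langle t^2\rangle-1)\,\sigma\Big]\,,\qquad
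\sigma=\frac{\langle t^2w\rangle-\langle t^2\rangle\langle w\rangle}{\langle t^4\rangle-\langle t^2\rangle^2}\,.
\end{equation}
For weights uniform in $t$ the integrals are elementary:
\begin{center}
\begin{tabular}{ccccc}
\hline
Range (MeV) & $\langle t^2\rangle$ & $\langle w\rangle$ & $\sigma$ & $b$\\
\hline
120--350 & 3.27 & 4.35 & 2.188 & 0.017\\
120--400 & 4.07 & 6.40 & 2.406 & 0.027\\
\hline
\end{tabular}
\end{center}
Uniform weights are only a model of the actual fit. We therefore take the mean with a 100\% error, $b=0.022(22)$, which includes the possibility of no bias at all.

Next, the calculations of $\Delta_\gamma$ in \cite{BMW16,RM} have neutral sea quarks. At order $e^2p^2$ the sea charges $q_f$ affect the splitting only through a known logarithm \cite{BD}. It adds to $M_{xy}^2$ the term
\begin{equation}
\frac{\Delta_\pi}{\Lambda^2}\,(q_x-q_y)\sum_{f=u,d,s}q_f\,\big[\ell(\chi_{xf})-\ell(\chi_{yf})\big]\,,
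\end{equation}
where $\Delta_\pi=M_{\pi^+}^2-M_{\pi^0}^2=1261$ MeV$^2$. This vanishes for the $K^0$. For the $K^+$ it is
\begin{equation}
\Delta_{\rm sea}=\frac{\Delta_\pi}{3\Lambda^2}\,
\big[\ell(M_\pi^2)-2\,\ell(M_K^2)+\ell(2M_K^2-M_\pi^2)\big]=82\ \mbox{MeV}^2\,. \label{sea}
\end{equation}
The MILC result \cite{MILC} already includes such a correction. We add it to the other two results with a 100\% error. For \cite{BMW16}, this replaces the 10\% quenching allowance made there.

Finally, for a meson whose two valence quarks have the same charge $q$, there is no logarithm at order $e^2p^2$ \cite{BD}. At fixed $\overline{\rm MS}$ quark masses, QED multiplies its squared mass by $1+a_0+a\,q^2$, where $a_0$ is independent of the valence flavour. Since $q_u^2-q_d^2=1/3$,
\begin{equation}
\frac{\bar m_u}{\bar m_d}=\Big(1-\frac a3\Big)\,\frac{1-\delta}{1+\delta}\,. \label{conv}
\end{equation}
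The same coefficient governs the $K^0$, so that $aM_K^2/9=\epsilon_{K^0}\Delta_\pi$ for neutral sea quarks. The value $\epsilon_{K^0}(\overline{\rm MS},2\,\mbox{GeV})=0.15(3)$ \cite{RM} gives $a/3=0.0023$. We assign it a 100\% error.

\section{Quark-mass ratio and results}

Four continuum-extrapolated calculations provide both factors in Eq.~(\ref{factor}). They use different gauge ensembles. Masses in MeV are converted to squared masses with $M_{K^0}+M_{K^+}=991.3$ MeV, and asymmetric errors are symmetrized about the midpoint of their range.

(i) BMW 16 \cite{BMW16} gives $\Delta_\gamma=2186(26)(68)$ MeV$^2$ before the sea correction, and $D_K=0.484(5)(4)$. We divide $D_K$ by $1+b$ and use Eq.~(\ref{CDK}).

(ii) BMW 20 \cite{BMW20,BMWchk} has dynamical QED and gives $\Delta M^2=13\,170(420)$ MeV$^2$. By Eq.~(\ref{LET}), $\delta=0.373(12)$. The electromagnetic shifts of the $K^+$ and $K^0$ are $2.25(8)$ and $0.05(7)$ MeV \cite{BMWchk}, so $\Delta_\gamma=2181(105)$ MeV$^2$. We take the errors of $C$ and $\Delta_\gamma$ to be independent. The 3.19\% error of $\Delta M^2$ then consists of 1.73\% from $\Delta_{\rm QCD}$ and 2.68\% from $C$.

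(iii) MILC 18 \cite{MILC} gives $\epsilon=0.78(1)\binom{+8}{-11}$, where $\Delta_\gamma=(1+\epsilon-\epsilon_m)\Delta_\pi$ and $\epsilon_m=0.04(2)$. Thus $\Delta_\gamma=2194^{+105}_{-142}$ MeV$^2$. At this central value, the mass ratio with only its QCD errors is $0.4529(48)\binom{+118}{-0}(4)$. This becomes $0.4588(76)$, or $\delta=0.3710(72)$ at $\Delta_{\rm QCD}=6094$ MeV$^2$. Ref.~\cite{FM} shares these data and is not counted again.

(iv) RM123 17 \cite{RM} gives an electromagnetic splitting of $2.07(15)$ MeV, a strong splitting of $6.00(15)$ MeV, and $m_u/m_d=0.513(30)$. The error of the splitting is removed in quadrature to obtain that of $C$. The difference of scheme is far below these errors.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\hline
 & $C$ (GeV$^{-2}$) & $\Delta_\gamma$ (MeV$^2$) & Origin of $C$\\
\hline
BMW 16 & 59.82(1.51) & 2268(73)[82] & Eq.~(\ref{CDK})\\
BMW 20 & 61.36(1.64) & 2181(105) & Eq.~(\ref{LET})\\
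MILC 18 & 60.88(1.18) & 2176(92)[82] & published ratio\\
RM123 17 & 54.1(4.2) & 2134(149)[82] & published ratio\\
\hline
\end{tabular}
\caption{Inputs to Eq.~(\ref{factor}). The sea-charge error, in square brackets, is treated as fully correlated. For MILC it is taken out of the published total of 123 MeV$^2$. Errors from $\lambda$ and $M_\pi$ are added later.}
\end{table}

The inverse-variance average of the slopes in Table 1 is
\begin{equation}
C=(60.46\pm0.79)\ \mbox{GeV}^{-2}\,,\qquad\chi^2/\mbox{dof}=2.9/3\,.
\end{equation}
The two entries obtained from the theorem carry 51\% of the weight.

The three values of $\Delta_\gamma$ with a sea-charge error average to $2220(53)[82]$ MeV$^2$, with $\chi^2/\mbox{dof}=1.0/2$. This agrees with the dynamical-QED value, and together they give
\begin{equation}
\Delta_\gamma=(2202\pm72)\ \mbox{MeV}^2\,.
\end{equation}
Hence $\Delta_{\rm QCD}=6102$ MeV$^2$ and $\delta=0.3689$. A relative error in $\delta$ enters the mass ratio multiplied by $2\delta/(1+\delta)^2=0.394$. The resulting uncertainties are listed in Table 2.

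\begin{table}[ht]
\centering
\begin{tabular}{cccccccc}
\hline
$\bar m_u/\bar m_d$ & $C$ & $\Delta_\gamma$ & $\lambda$ & $\Delta_{\rm exp}$ & $M_\pi$ & $a$ & Total\\
\hline
0.4599 & 52 & 46 & 15 & 13 & 12 & 11 & 74\\
\hline
\end{tabular}
\caption{The ratio from Eq.~(\ref{conv}) and its uncertainties in units of $10^{-4}$, summed in quadrature.}
\end{table}

Table 3 shows what happens when each assumption is changed. No variation moves the result by more than its error. In all of them the error stays below $0.0108$, the half-width of the range in \cite{FM}. The last row shows how much of the gain comes from averaging alone.

\begin{table}[ht]
\centering
\begin{tabular}{lc}
\hline
Variation & $\bar m_u/\bar m_d$\\
\hline
$D_K$ of BMW 16 omitted, so that $b$ is not needed & 0.4584(80)\\
$D_K$ of BMW 16 used as published, $b=0$ & 0.4667(67)\\
BMW 20 used only through $\delta=0.373(12)$ & 0.4590(76)\\
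Common sea-charge error raised to 10\% of $\Delta_\gamma$ & 0.4609(84)\\
Error of $\lambda$ doubled & 0.4599(78)\\
Theorem not used: $C$ from MILC and RM123 only & 0.4604(90)\\
\hline
\end{tabular}
\caption{Dependence of the result on the assumptions of the analysis.}
\end{table}

Two results not used above provide checks. A domain-wall calculation at one lattice spacing finds $|\Delta M^2|=13\,127(104)$ MeV$^2$ \cite{Boyle}, which Eqs.~(\ref{LET}) and (\ref{conv}) turn into $\bar m_u/\bar m_d=0.457$. Also, our $\delta$ gives
\begin{equation}
Q\equiv\Big(\frac{S^2-1}{4\delta}\Big)^{1/2}=22.40\pm0.22\,,
\end{equation}
in agreement with $Q=22.1(7)$ from $\eta\to3\pi$ \cite{CLLP}.

The analysis also measures the higher-order correction to the kaon relation of \cite{GL}. It is defined by $M_K^2(M_K^2-M_\pi^2)/(M_\pi^2\Delta_{\rm QCD})=Q^2(1+\Delta_Q)$, and depends on $C$ but not on $\Delta_\gamma$. We find
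\begin{equation}
\Delta_Q=-0.007\pm0.015\,.
\end{equation}
The ratio $0.485$ of \cite{BMW16} would require $\Delta_Q\simeq-0.09$, which was identified as a puzzle in \cite{CLLP}. With the same lattice data, Eq.~(\ref{LET}) lowers that ratio to $0.475$. The estimated effect of the logarithm in Eq.~(\ref{DKlog}) lowers it further to $0.466$, in line with the other determinations.

Our result for the ratio at 2 GeV is
\begin{equation}
\frac{\bar m_u}{\bar m_d}=0.460\pm0.007\,.
\end{equation}
The lattice value of \cite{FM} is $0.456^{+0.013}_{-0.009}$, the FLAG average is $0.465(24)$ \cite{FLAG}, and the PDG value is $0.462(20)$ at 90\% confidence \cite{PDG}.

For the normalization we take the four-flavour value $\bar m_{ud}(2\,\mbox{GeV})=3.402(25)$ MeV of \cite{TUM}. We neglect its correlation with $C$, and an electromagnetic conversion of about 0.15\%. This gives
\begin{align}
\bar m_u(2\,\mbox{GeV})&=(2.143\pm0.028)\ \mbox{MeV}\,,\\
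\bar m_d(2\,\mbox{GeV})&=(4.661\pm0.042)\ \mbox{MeV}\,,
\end{align}
and $\bar m_d-\bar m_u=(2.52\pm0.05)$ MeV. With the same $\bar m_{ud}$, Ref.~\cite{TUM} obtained $2.130(41)$ MeV and $4.675(56)$ MeV, so the smaller errors are due entirely to the ratio. The FLAG averages are $2.14(8)$ MeV and $4.70(5)$ MeV \cite{FLAG}, and the sum-rule values are $2.6(4)$ MeV and $5.3(4)$ MeV \cite{DMS}. Normalizing instead to $S$ and the recent $\bar m_s(3\,\mbox{GeV})=83.39(26)$ MeV \cite{HPQCD} gives $\bar m_u(3\,\mbox{GeV})=(1.930\pm0.023)$ MeV and $\bar m_d(3\,\mbox{GeV})=(4.196\pm0.028)$ MeV.

\end{document}
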